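# Spin current from non-negative phase space distributions

Claude

*Autonomous unpublished manuscript*

## Abstract

We require a conserved bilinear current to be the first moment of some non-negative phase space distribution that has the quantal position density and mean kinetic energy. Without assuming locality or a kernel representation, we show that it then differs from the Schrödinger current by the curl of a spin-like density. For spin 0 the translation covariant solutions are exactly the currents of pure and mixed spin ½ states. For spin ½, with rotational covariance, the coefficient of the spin term ranges exactly over $[-\frac34,1]$, and only the Dirac value 1 admits a distribution with no momentum dispersion at fixed position. The range is equivalent to the statement that the Pauli operator is non-negative in every magnetic field if and only if $-\frac32\le g\le2$. For spin $s$ the largest allowed value is $g=1/s$.

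## 1. Introduction

The continuity equation fixes only the divergence of the quantum current, and there are many ways to complete it [1]. For spin ½ the ambiguity can be removed by Lorentz covariance [2,3], or by starting from a first-order or factorized wave equation [4,5]. In units $\hbar=m=1$ the outcome is the case $\lambda=1$ of

$$j=j^0+\frac{\lambda}{2}\nabla\times(\psi^\dagger\sigma\psi),\qquad j^0=\operatorname{Im}(\psi^\dagger\nabla\psi),\qquad \rho=\psi^\dagger\psi. \tag{1.1}$$

In a spin eigenstate the added term is $\frac12\nabla\rho\times b$, with $b$ a unit vector. Holland [6] argued that conservation forces a term of this form already in spin 0 theory, if the current is computed from a bilinear distribution of Cohen's class [7]. The length of $b$ remained arbitrary, and he left open whether the agreement with spin ½ is accidental.

We ask whether a phase space argument can determine the size of the spin term as well as its form. Conservation alone determines neither, since the uniqueness claim of [6] needs a further hypothesis (section 2). The hypothesis we adopt is that the current be compatible with a true probability distribution having the correct position density and mean kinetic energy. This fixes the form of every translation covariant conserved bilinear current, for any number of components. For spin 0 it gives precisely $|b|\le1$ (section 3). For spin ½ it gives precisely $-\frac34\le\lambda\le1$, and singles out $\lambda=1$ as the only value at which the underlying energy bound is attained (section 4). Higher spins are treated in section 5.

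The closest earlier result on the energy bound is an identity of Tellgren [8], which implies it for $\lambda=1$. The standard decomposition of the spinor gradient gives it for $-\frac12\le\lambda\le1$ (see section 5). A link between the spin term and the quantum kinetic energy was also proposed by Recami and Salesi [9]. As far as we know, the classification in section 2 and the exact range, with its unsymmetrical lower end, are new.

## 2. Spin-like current from finite flow energy

A bilinear distribution of Cohen's class is specified by a kernel $f(\theta,\tau)$ with $f(\theta,0)=1$. Its first momentum moment is [6]

$$j=j^0-\frac{i}{(2\pi)^3}\int e^{i\theta\cdot(u-q)}\,\nabla_\tau f(\theta,0)\,\rho(u)\,du\,d\theta, \tag{2.1}$$

so conservation requires $\theta\cdot\nabla_\tau f(\theta,0)=0$. It is inferred in [6] that $\nabla_\tau f(\theta,0)=\frac12\theta\times b$ with $b$ constant. However, $b$ may depend on $\theta$. The kernel

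$$f=1+\tfrac12\,\tau\cdot(\theta\times b)\,e^{-(\theta^2+\tau^2)/2} \tag{2.2}$$

is real and even, and equals 1 when either argument vanishes. It therefore gives a real distribution with both quantal marginals. Its current is $j^0+\frac12\nabla(G*\rho)\times b$, where $G$ is the unit Gaussian. This current is conserved but nonlocal. For $b\ne0$ and $\psi$ of compact support, it flows where there is no density.

We now dispense with kernels. Let $\psi$ range over the Schwartz functions on $\mathbb R^3$ with a fixed finite number of components, the dynamics being that of the Schrödinger equation with a scalar potential. A current assigns to each $\psi$ a smooth real vector field $j$. We consider three conditions:

(a) The current is bilinear and conserved. That is, $j=J(\psi,\psi)$, where $J(\varphi,\psi)$ is a smooth complex vector field, antilinear in $\varphi$ and linear in $\psi$, and $\nabla\cdot j=\nabla\cdot j^0$.

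(b) Translating $\psi$ translates $j$.

(c) For each normalized $\psi$ there is a probability distribution $F(q,p)$, possibly singular, such that

$$\int F\,dp=\rho,\qquad \int pF\,dp=j,\qquad \int p^2F\,dq\,dp=T\equiv\int|\nabla\psi|^2dq. \tag{2.3}$$

The dependence of $F$ on $\psi$ is unrestricted. By the Cauchy–Schwarz inequality, (c) implies

$$W\equiv\int\frac{|j|^2}{\rho}\,dq\le T. \tag{2.4}$$

At a node the integrand is taken to be 0 if $j=0$ and $+\infty$ otherwise. The quantity $W/2$ is the kinetic energy of the flow with velocity $j/\rho$. For the moment we use only (a) and the finiteness of $W$.

Fix a point $q_0$ and put $x=q-q_0$. If $\psi=x_1\varphi_1+x_2\varphi_2$, then $\rho\le C(x_1^2+x_2^2)$. Since $(x_1^2+x_2^2)^{-1}$ is not integrable near $q_0$, finiteness of $W$ forces $j(q_0)=0$. These functions form a complex linear space, and the same holds for any pair of axes. Polarization therefore gives $J(x_i\varphi,x_j\varphi')(q_0)=0$ for all $i,j,\varphi,\varphi'$. By Hadamard's lemma, every Schwartz function vanishing at $q_0$ is a sum $x_i\varphi_i$ with Schwartz coefficients. (Repeated indices are summed.) Hence $J(\varphi,\psi)$ vanishes at every common node of $\varphi$ and $\psi$.

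Let $K(\varphi,\psi)$ be the sesquilinear form belonging to $j-j^0$. It too vanishes at common nodes. By polarization it obeys

$$\nabla\cdot K(\varphi,\psi)=0,\qquad K(\varphi,\psi)^*=K(\psi,\varphi). \tag{2.5}$$

We show that $K$ is local, adapting the familiar characterization of differential operators by their commutators with functions. Let $\xi,\eta$ be real polynomials. Applying the nodal property at each $q_0$ to $(\xi-\xi(q_0))\varphi$ and $(\eta-\eta(q_0))\psi$ gives the identity

$$K(\xi\varphi,\eta\psi)-\xi K(\varphi,\eta\psi)-\eta K(\xi\varphi,\psi)+\xi\eta K(\varphi,\psi)=0. \tag{2.6}$$

Define

$$U^\xi=K(\xi\varphi,\psi)-\xi K(\varphi,\psi),\qquad V^\eta=K(\varphi,\eta\psi)-\eta K(\varphi,\psi),\qquad M_{ij}(\varphi,\psi)=V^{q_j}_i .$$

The divergence of (2.6) is $\nabla\xi\cdot V^\eta+\nabla\eta\cdot U^\xi=0$. Taking $\xi=q_i$, first with $\eta=q_j$ and then with general $\eta$, we find

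$$U^{q_i}_j=-M_{ij},\qquad V^\eta_i=M_{ij}\,\partial_j\eta. \tag{2.7}$$

On the other hand, (2.5) gives $\nabla\cdot V^\eta=-K\cdot\nabla\eta$, so that

$$(\partial_iM_{ij}+K_j)\,\partial_j\eta+M_{ij}\,\partial_i\partial_j\eta=0. \tag{2.8}$$

Linear $\eta$ shows that the bracket vanishes, and quadratic $\eta$ then shows that $M_{ij}$ is antisymmetric. Thus $K_i=\partial_jM_{ij}$.

It remains to identify $M$. From (2.5) and (2.7),

$$M_{ij}(\varphi,\psi)^*=-M_{ji}(\psi,\varphi)=M_{ij}(\psi,\varphi).$$

From (2.6) with $\eta=q_j$ we have $M_{ij}(\xi\varphi,\psi)=\xi M_{ij}(\varphi,\psi)$. By Hadamard's lemma, $M_{ij}$ therefore vanishes at any node of $\varphi$, and by Hermiticity at any node of $\psi$. Its value at a point depends only on the values of $\varphi$ and $\psi$ there, so $M_{ij}=\frac12\varepsilon_{ijk}\varphi^\dagger b_k(q)\psi$. We conclude that *every conserved bilinear current with finite flow energy has the form*

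$$j=j^0+\tfrac12\nabla\times(\psi^\dagger b\,\psi), \tag{2.9}$$

*where $b_1,b_2,b_3$ are smooth Hermitian matrix fields.*

The current determines $b$ through the definition of $M$. Hence (b) holds exactly when $b$ is constant, as we assume from now on. Conversely, for constant $b$ the current (2.9) obeys (a) and (b), and $W$ is finite because $|j|\le C|\psi||\nabla\psi|$. With one component we recover the formula of [6], now for all bilinear currents of finite flow energy, whether or not they come from a kernel.

## 3. Non-negative distributions

The inequality (2.4) is sufficient for (c) as well as necessary. If it holds, put $\Delta=(T-W)/3$ and

$$F=\rho(q)\,(2\pi\Delta)^{-3/2}\exp\!\left(-\frac{|p-j/\rho|^2}{2\Delta}\right). \tag{3.1}$$

This satisfies (2.3). When $\Delta=0$ it is to be read as $\rho\,\delta(p-j/\rho)$, a distribution of de Broglie–Bohm type. Such a dispersion-free distribution satisfies (2.3) if and only if $W=T$. We call a current *realizable* if $W\le T$ for all $\psi$.

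Realizability has a spectral meaning. Let $A$ be a smooth real vector field of compact support and let $B=\nabla\times A$. Integrating by parts and completing the square,

$$Q_A[\psi]\equiv\int\left(|(\nabla-iA)\psi|^2-B\cdot\psi^\dagger b\,\psi\right)dq=T-W+\int\rho\,|A-j/\rho|^2dq. \tag{3.2}$$

Such fields $A$ are dense in $L^2(\rho\,dq)$, so $\inf_AQ_A[\psi]=T-W$. Hence *the current (2.9) is realizable if and only if the operator $(\hat p-A)^2-b\cdot B$ is non-negative for every $A$.* For $\psi$ of compact support, the support restriction on $A$ is immaterial.

A necessary condition follows from the states $\psi=R\chi$, with $R$ real and $\chi$ a constant unit vector. Writing $\beta=\chi^\dagger b\chi$, we have $W=\int|\nabla R\times\beta|^2dq$ and $T=\int|\nabla R|^2dq$. For a Gaussian $R$ that is increasingly elongated along $\beta$, the ratio $W/T$ tends to $|\beta|^2$. Thus

$$|\chi^\dagger b\chi|\le1. \tag{3.3}$$

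For spin 0 this is also sufficient. Away from nodes,

$$|\nabla\psi|^2=\frac{|j^0|^2}{\rho}+\frac{|\nabla\rho|^2}{4\rho},\qquad \nabla\times j^0=\frac{\nabla\rho\times j^0}{\rho}.$$

On the nodal set $\nabla\psi$ vanishes almost everywhere, as it does for any smooth function, and so does $\nabla\times j^0=\operatorname{Im}(\nabla\psi^*\times\nabla\psi)$. The cross term in $|j|^2/\rho$ is therefore $-b\cdot\nabla\times j^0$, which integrates to zero. This leaves

$$T-W=\int\frac{|\nabla\rho|^2-|\nabla\rho\times b|^2}{4\rho}\,dq. \tag{3.4}$$

We have shown that *the spin 0 currents obeying (a)–(c) are exactly $j^0+\frac12\nabla\rho\times b$ with $|b|\le1$.* This ball is the set of Bloch vectors $\operatorname{tr}(\varrho\sigma)$ of $2\times2$ density matrices $\varrho$. The realizable currents are thus those given by (1.1), with $\lambda=1$, when $\psi$ is multiplied by an arbitrary pure or mixed spin state. Their extreme points are the eigenstate currents, with spin of magnitude $\hbar/2$.

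One cannot strengthen (c) by demanding the whole momentum marginal. The obstruction is superoscillation near a vortex [10]. Take the third axis along $\beta$ and let $\psi=(q_1-iq_2)\varphi\chi$, where $\varphi(0)\ne0$ and the Fourier transform of $\varphi$ has compact support. A non-negative $F$ with the quantal momentum marginal would make $j/\rho$ bounded. But near the origin $|j|/\rho=(1+|\beta|)/r+O(1)$, where $r$ is the distance from the axis.

## 4. Spin ½

Suppose now that $\psi$ has spin $s\ge\frac12$, with spin matrices $S$, and that the current is also covariant under rotations. Since the current determines $b$, the latter must be a vector operator. By the Wigner–Eckart theorem,

$$b=\lambda S/s,\qquad\lambda\ \text{real}. \tag{4.1}$$

The operator in (3.2) is then $(\hat p-A)^2-gS\cdot B$, with gyromagnetic ratio $g=\lambda/s$. For $s=\frac12$ the current is (1.1), and (3.3) gives $|\lambda|\le1$. We shall find the exact range by writing $T-W$ as a sum of squares.

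On the set $\rho>0$ define a unit vector $n$, a velocity $u$ and a vector $w$ by

$$\psi^\dagger\sigma\psi=\rho n,\qquad j^0=\rho u,\qquad w=\nabla\log\rho=w_\parallel n+w_\perp,\quad n\cdot w_\perp=0.$$

We use two standard relations of spinor hydrodynamics, the second due to Takabayasi and to Mermin and Ho [11]:

$$|\nabla\psi|^2=\rho\left(u^2+\tfrac14w^2+\tfrac14|\nabla n|^2\right),\qquad \partial_iu_j-\partial_ju_i=\tfrac12\,n\cdot(\partial_in\times\partial_jn). \tag{4.2}$$

Both follow on inserting $\psi=\sqrt\rho\,e^{i\gamma}(\cos\frac\alpha2,\ e^{i\phi}\sin\frac\alpha2)$, where $\alpha,\phi$ are the polar angles of $n$. Since $j=\rho u+\frac\lambda2\nabla\times(\rho n)$, the terms in $u^2$ cancel from $T-W$:

$$4(T-W)=\int\left[\rho\,(w^2+|\nabla n|^2)-4\lambda\,u\cdot\nabla\times(\rho n)-\lambda^2\frac{|\nabla\times(\rho n)|^2}{\rho}\right]dq. \tag{4.3}$$

Here and below the integrals extend over $\rho>0$.

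As in the theory of liquid crystals [12], we resolve $\nabla n$ into splay, twist, bend and saddle-splay:

$$d=\nabla\cdot n,\qquad t=n\cdot\nabla\times n,\qquad \kappa=(n\cdot\nabla)n,\qquad D=\tfrac12\left(d^2-\partial_in_j\,\partial_jn_i\right).$$

Choose axes with $n=e_3$ at a given point. There $\partial_in_3=0$ and $D=\partial_1n_1\partial_2n_2-\partial_1n_2\partial_2n_1$. It follows, using (4.2) for the last relation, that

$$|\nabla n|^2=d^2+t^2+\kappa^2-2D,\qquad \nabla\times(\rho n)=\rho\,[\,tn+n\times(\kappa-w_\perp)],\qquad n\cdot\nabla\times u=\tfrac12D. \tag{4.4}$$

Direct differentiation gives two further identities:

$$\nabla\cdot(\rho\,n\times u)=u\cdot\nabla\times(\rho n)-\tfrac12\rho D, \tag{4.5}$$

$$\nabla\cdot[\rho\,(d\,n-\kappa)]=\rho\,(w_\parallel d-w_\perp\cdot\kappa+2D). \tag{4.6}$$

Both divergences integrate to zero, even if $\psi$ has nodes. To see this, let $X$ be either of the two vector fields. By (4.2), $|X|\le C|\psi||\nabla\psi|$ and $|\nabla\cdot X|\le C|\nabla\psi|^2$. Let $\omega$ be smooth, zero near 0 and equal to 1 on $[1,\infty)$. Then $\omega(\rho/\epsilon)X$ is smooth with compact support, and

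$$\left|\int\omega(\rho/\epsilon)\,\nabla\cdot X\,dq\right|\le C'\int_{0<\rho<\epsilon}|\nabla\psi|^2dq.$$

The claim follows by dominated convergence as $\epsilon\to0$.

Inserting (4.4) and (4.5) in (4.3), we find that $D$ occurs only through the term $-2(1+\lambda)\rho D$. Eliminating it by (4.6) gives

$$4(T-W)=\int\rho\left[w_\parallel^2+d^2+(1+\lambda)w_\parallel d+(1-\lambda^2)(t^2+w_\perp^2+\kappa^2)+(2\lambda^2-\lambda-1)\,w_\perp\cdot\kappa\right]dq. \tag{4.7}$$

On diagonalizing, this becomes

$$16(T-W)=\int\rho\,\Big\{(3+\lambda)(w_\parallel+d)^2+(1-\lambda)\Big[(w_\parallel-d)^2+4(1+\lambda)t^2+|w_\perp+\kappa|^2+(3+4\lambda)|w_\perp-\kappa|^2\Big]\Big\}\,dq. \tag{4.8}$$

Every coefficient is non-negative when $-\frac34\le\lambda\le1$, so these currents are realizable.

To show that no others are, we seek a state for which only the last square survives. In cylindrical coordinates $(r,\vartheta,z)$, with $r>0$, take

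$$\chi=\left(\cos\tfrac\alpha2,\ ie^{i\vartheta}\sin\tfrac\alpha2\right),\quad\cot\alpha=r,\qquad\text{so that}\qquad n=\frac{e_\vartheta+re_z}{\sqrt{1+r^2}}. \tag{4.9}$$

This field is normal to the helicoids $\vartheta+z=\text{const}$, a classical family of minimal surfaces that are level sets of a harmonic function [13]. It satisfies

$$d=t=0,\qquad\kappa=-k\,e_r,\qquad k=\frac1{r(1+r^2)}.$$

Let $\zeta$ be a smooth function of compact support, with $0\le\zeta\le1$ and $\zeta=1$ near 0. Put $\psi=R(r)\zeta(z/L)\chi$, where $R\ge0$ is smooth with compact support in $(0,\infty)$. The integrand of (4.7) is a quadratic form in the amplitude $R\zeta$ and its gradient, with coefficients that are independent of $z$ and bounded on the support. Each $z$-derivative brings a factor $1/L$. Hence, as $L\to\infty$,

$$T-W=\frac{\pi L}2\,I[R]\int\zeta^2+O(1), \tag{4.10}$$

$$I[R]=\int_0^\infty\left[(1-\lambda^2)(4R'^2+k^2R^2)-2(2\lambda^2-\lambda-1)kRR'\right]r\,dr. \tag{4.11}$$

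Consider the profile $R_0=[r^2/(1+r^2)]^{1/4}$. It obeys $2R_0'=kR_0$, which is the condition $w_\perp=-\kappa$. Since $\int_0^\infty k^2R_0^2\,r\,dr=\int_0^\infty(1+r^2)^{-5/2}dr=\frac23$, we obtain

$$I[R_0]=\tfrac23(1-\lambda)(3+4\lambda). \tag{4.12}$$

This profile does not have compact support, so we replace it by $R=hR_0$ with $h=\zeta(\Lambda^{-1}\log r)$. As $R_0\le1$,

$$\int_0^\infty h'^2R_0^2\,r\,dr\le\Lambda^{-1}\int\zeta'^2.$$

Thus $R'\to R_0'$ and $kR\to kR_0$ in $L^2(r\,dr)$ as $\Lambda\to\infty$, and $I[R]\to I[R_0]$. For $\lambda$ outside $[-\frac34,1]$, taking first $\Lambda$ and then $L$ large gives a smooth state of compact support with $W>T$.

We have therefore proved that *the rotationally covariant spin ½ currents obeying (a)–(c) are exactly (1.1) with*

$$-\tfrac34\le\lambda\le1. \tag{4.13}$$

*Equivalently, the operator $(\hat p-A)^2-\frac g2\sigma\cdot B$ on $\mathbb R^3$ is non-negative for every smooth $A$ if and only if $-\frac32\le g\le2$.*

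The Dirac value is the unique allowed value of greatest modulus, and it has a second distinction. At $\lambda=1$, (4.8) reduces to

$$T-W=\int\frac{[\nabla\cdot(\rho n)]^2}{4\rho}\,dq, \tag{4.14}$$

the integrated form of Tellgren's identity [8]. This vanishes when the spin density is divergence-free, a condition familiar from the zero modes of Loss and Yau [14]. An example is $\psi=R(r,z)(1,ie^{i\vartheta})$, with $R$ smooth and compactly supported away from the axis.

Suppose instead that $-\frac34\le\lambda<1$ and that $W=T$ for some $\psi\ne0$. Then (4.8) gives $w_\parallel=0$ and $w=-\kappa$ wherever $\rho>0$. Choose $0<c<\max\rho$, and let $q_0$ be a point of the compact set $\{\rho\ge c\}$ farthest from the origin. Since $\rho$ is constant along the integral curve of $n$ through $q_0$, the function $q^2$ has a maximum on that curve at $q_0$. Its second derivative gives $1+q_0\cdot\kappa\le0$. But moving radially outwards from $q_0$ leaves the set, so $q_0\cdot w\le0$ and hence $q_0\cdot\kappa\ge0$. This is a contradiction.

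It follows that *the current with $\lambda=1$ is the only one in (4.13) for which, in some state, the distribution in (c) can be dispersion-free.*

## 5. Higher spin

Return to (4.1) for general $s$, and put $N=2s$. Since $Q_A$ is affine in $\lambda$, the realizable values form a closed interval. By (3.3) it lies in $[-1,1]$.

Regard the spin $s$ space as the symmetric part of $(\mathbb C^2)^{\otimes N}$. Then $\psi^\dagger(S/s)\psi=\psi^\dagger\sigma^{(1)}\psi$, where $\sigma^{(1)}$ acts on the first factor. So $Q_A[\psi]$ is a sum of $2^{N-1}$ spin ½ forms with the same $A$ and $\lambda$. The whole range (4.13) is therefore realizable for every $s$.

A second sufficient condition comes from the standard decomposition of the gradient (for spin ½ see, e.g., [15]). Write $\Pi=\hat p-A$ and $(\ell_k)_{ij}=-i\varepsilon_{ijk}$. The relation $\Pi\times\Pi=iB$ gives

$$Q_A[\psi]=\int(\Pi_i\psi)^\dagger\left[1-\frac\lambda s\,\ell\cdot S\right]_{ij}(\Pi_j\psi)\,dq. \tag{5.1}$$

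The eigenvalues of $\ell\cdot S$ are $s$, $-1$ and, if $s\ge1$, $-(s+1)$. This yields the range $-s/(s+1)\le\lambda\le1$ for $s\ge1$. For spin ½ it yields only $-\frac12\le\lambda\le1$.

For a necessary condition take $\psi=R(r)\zeta(z/L)\chi^{\otimes N}$, with $\chi$ as in (4.9). The spin density $\psi^\dagger(S/s)\psi$ is again $\rho n$. The only change in (4.3) is that the terms in $|\nabla n|^2$ and $u\cdot\nabla\times(\rho n)$ are multiplied by $N$, with $u$ and $n$ referring to $\chi$. The same integrations by parts give (4.10) with

$$I[R]=\int_0^\infty\left[4(1-\lambda^2)R'^2+(N-\lambda^2)k^2R^2-2\left(2\lambda^2-N(1+\lambda)\right)kRR'\right]r\,dr. \tag{5.2}$$

Choose $R=R_0^N$, so that $2R'=NkR$, and cut it off as before. Then $I$ tends to a finite positive multiple of

$$P_N(\lambda)=N(2N+1)+N^2\lambda-(N+1)^2\lambda^2. \tag{5.3}$$

Realizability requires $P_N(\lambda)\ge0$. Since $P_N(0)>0$ and $P_N(-1)=-(N+1)$, the negative root $\lambda_N^*$ exceeds $-1$. Thus *for spin $s$ the realizable values form an interval $[\lambda_s,1]$, where*

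$$-1<\lambda^*_{2s}\le\lambda_s\le-\max\left\{\frac34,\ \frac s{s+1}\right\}. \tag{5.4}$$

In particular, $g=1/s$ is the unique allowed gyromagnetic ratio of greatest modulus. This is the value conjectured by Belinfante [16] and derived from minimal Galilean wave equations by Hagen and Hurley [17]. The two bounds on $\lambda_s$ coincide for $s=\frac12$. We have not determined $\lambda_s$ exactly for $s\ge1$.

## 6. Conclusion

We have classified the conserved bilinear currents that are translation covariant and compatible with a non-negative distribution having the quantal position density and mean kinetic energy. The classification is complete for spin 0 and, given rotational covariance, for spin ½. The last requirement on the distribution is a hypothesis additional to the Schrödinger equation, and the example (2.2) shows that some such addition is needed.

Under this hypothesis the agreement noticed in [6] has an explanation. Finite flow energy forces the added term to be the curl of a local bilinear density. The energy bound is then the condition that the corresponding magnetic moment never produce a negative energy, and for spin 0 it selects exactly the Bloch ball of spin ½.

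The range (4.13) also has a consequence that does not refer to currents. Since $(\sigma\cdot\Pi)^2=\Pi^2-\sigma\cdot B$, its lower end is equivalent to

$$\|\sigma\cdot(\hat p-A)\psi\|^2\le\tfrac73\,\|(\hat p-A)\psi\|^2 \tag{6.1}$$

for all smooth $A$ and all smooth $\psi$ of compact support, with $\frac73$ the best possible constant. The pointwise estimate gives only 3. The corresponding sharp constants for higher spin remain to be found.
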